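\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Cone structures and Lorentz-Finsler metrics]{A short proof of the equivalence between \\ cone structures and classes of \\ Lorentz-Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javaloyes and S\'anchez proved that strong cone structures correspond bijectively to anisotropically conformal classes of Lorentz-Finsler metrics, and that cone geodesics are the lightlike pregeodesics of any metric in the class. An elementary, self-contained proof of the whole theorem is given. A compatible metric is written down by one formula, and it is strongly concave in the spatial velocities. The statement on geodesics then follows from a first variation and the Poincar\'e inequality on an interval. No connection, exponential map, normal neighborhood or Gauss lemma is used.
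\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The light cones of a Lorentzian metric determine its conformal class and its lightlike pregeodesics. Three difficulties appear when the cones are no longer quadrics:
\begin{enumerate}[(i)]
\item the signature of a Lorentz-Finsler metric is an infinitesimal condition, while the convexity of its cone is a global one,
\item the obvious metric attached to a field of cones is singular along a timelike direction,
\item the geodesics of a field of cones are continuous curves defined by causal relations, and a differential equation has to be extracted from these relations.
\end{enumerate}
They were overcome by Javaloyes and S\'anchez in the following result \cite[Th.~1.1]{JS}; see also the closely related work of Minguzzi \cite{MinConvex,MinAffine}.

\begin{thm}[Cone structures and classes of Lorentz-Finsler metrics]\label{t_main}
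On a manifold $M$ of dimension $n\geq 2$:
\begin{enumerate}
\item A cone structure $\C$ determines causal relations and a class of cone geodesics (\S\ref{s_causality}).
\item Cone structures are in bijection with the anisotropically conformal classes of Lorentz-Finsler metrics. Namely:
\begin{enumerate}
\item the lightlike vectors of a Lorentz-Finsler metric form a cone structure (Th.~\ref{t_cone});
\item every cone structure arises in this way (Th.~\ref{t_formula});
\item two metrics $L_1,L_2$ give the same cone structure exactly when $L_2=\mu L_1$, with $\mu$ smooth and positive on all the causal vectors (Th.~\ref{t_aniso}).
\end{enumerate}
\item If $L$ has cone structure $\C$, then the lightlike pregeodesics of $L$ are precisely the cone geodesics of $\C$ (Th.~\ref{t_geo}). So, $L$ and $\C$ have the same causality theory.
\end{enumerate}
\end{thm}

Our purpose is to prove this theorem using only calculus, partitions of unity, and the basic properties of convex sets and Lorentzian scalar products. Along the way, the description of cone structures and the smoothing result in \cite[Th.~2.17 and 5.6]{JS} are recovered in an explicit form.

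\begin{thm}[Cone triples and an explicit metric]\label{t_second}
Cone structures are exactly the sets $\{v\neq 0:\Omega(v)=F(v)\}$ given by cone triples $(\Omega,T,F)$ (Th.~\ref{t_triple}). For any such triple,
\[
L=\Omega^2-F^2-\varepsilon\,\Omega^2\,\psi\!\left(\frac{F^2-h}{\varepsilon\,\Omega^2}\right)
\]
is a compatible metric, smooth and of Lorentzian signature on all of $TM\setminus\mathbf 0$ (Th.~\ref{t_formula}). Here $\psi$ is a fixed convex function, $h\leq F^2/2$ is any Riemannian metric on $\ker\Omega$, and $\varepsilon:M\to(0,1/3]$ is any smooth function. The last term vanishes wherever $F^2\geq 2\varepsilon\Omega^2$.
\end{thm}

The main simplification concerns part (3) of Th.~\ref{t_main}. The proofs known to us go through the local theory of the exponential map of $L$. Here, the only object attached to a causal curve is a positive weight $\lambda$, obtained by a quadrature. The first variation of $\int\lambda L$ shows that a causal curve is a lightlike pregeodesic unless it can be deformed into a timelike one (Prop.~\ref{p_deform}). The second order Taylor formula for the same integral shows that a short lightlike pregeodesic is the only causal curve between its endpoints (Prop.~\ref{p_rigid}). Each of these proofs takes about half a page.

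The plan is the following. Section~\ref{s_cones} contains the definitions on cones and the construction of cone triples. In Section~\ref{s_finsler}, parts (2a) and (2c) are proved, and Section~\ref{s_formula} is devoted to part (2b). Cone geodesics are treated in Section~\ref{s_geo}. In Appendix~\ref{a_compare}, the proof is compared with the earlier ones and its borrowed ideas are identified. Appendix~\ref{a_Ck} covers finite differentiability, down to $C^2$. The definitions are those of \cite{JS}, but no result of that paper is used.

\section{Cone structures}\label{s_cones}

Except in Appendix~\ref{a_Ck}, \emph{smooth} means $C^\infty$. Homogeneity always refers to positive scalars, and a set is \emph{conic} if it is invariant under them. The letter $V$ denotes a real vector space of dimension $n\geq2$.

\subsection{Cones in a vector space}

\begin{defi}\label{d_cone}
A (strong) \emph{cone} is a non-empty smooth embedded hypersurface $\C_0\subset V\setminus\{0\}$ such that:
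\begin{enumerate}[(i)]
\item $\C_0$ is conic;
\item $\C_0$ is \emph{salient}, i.e., it contains no pair of opposite vectors;
\item $\C_0$ is the boundary in $V\setminus\{0\}$ of an open convex set $A_0\subset V\setminus\{0\}$;
\item at each $v\in\C_0$, the second fundamental form with respect to a transverse vector pointing into $A_0$ is positive semi-definite, with radical $\R v$.
\end{enumerate}
We write $\bar A_0=A_0\cup\C_0$.
\end{defi}

The open ray through a point of $A_0$ misses $\C_0$, so $A_0$ is conic. An open segment from a point of an open convex set to a point of its closure lies in the set. Hence, as for any open convex conic set,
\begin{equation}\label{e_sum}
A_0+\bar A_0\subset A_0 .
\end{equation}
For $v\in\C_0$, the hyperplane $T_v\C_0$ contains $\R v$ and, by convexity, misses $A_0$. A linear form with kernel $T_v\C_0$ which is positive on $A_0$ is an \emph{inner conormal} at $v$.

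\begin{lemma}\label{l_cone}
Let $\C_0$ be a cone.
\begin{enumerate}[(a)]
\item If $T\in A_0$ and $w\notin\R T$, there is a unique $s_0$ with $w+s_0T\in\C_0$, and $w+sT\in A_0$ if and only if $s>s_0$.
\item $\C_0$ contains pairs of linearly independent vectors, and the sum of any such pair lies in $A_0$.
\item An inner conormal at $v$ is positive on $\bar A_0$, except on the ray of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $J=\{s:w+sT\in A_0\}$ is open and contains all large $s$. By \eqref{e_sum}, it contains $(s,\infty)$ whenever $w+sT\in\bar A_0$. It remains to exclude $J=\R$. In that case $-T\in\bar A_0$, and \eqref{e_sum} would give $0\in A_0$.

(b) Applying (a) to $w$ and $-w$ gives two vectors $\pm w+s_\pm T\in\C_0$. They are not opposite, so they are independent. Now let $v_1,v_2\in\C_0$ be independent, with $v_1+v_2\notin A_0$. Then the segment $[v_1,v_2]$ misses $A_0$, so it lies in $\C_0$. Thus, the second fundamental form at $v_1$ vanishes on $v_2-v_1\notin\R v_1$, against (iv).

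(c) If the conormal vanishes at $u\in\bar A_0$, then $u\in\C_0$ and $u+v\notin A_0$. By (b) and (ii), $u$ lies on the ray of $v$.
\end{proof}

In particular, $\C_0$ determines $A_0$: it is the connected component of $V\setminus(\C_0\cup\{0\})$ which contains the sums in (b).

\subsection{Cone structures and their causal relations}\label{s_causality}

\begin{defi}
A \emph{cone structure} is a smooth embedded hypersurface $\C\subset TM$, transverse to the fibers, such that each $\C_p=\C\cap T_pM$ is a cone. The union $A$ of the corresponding convex sets $A_p$ is its \emph{cone domain}, and $\bar A=A\cup\C$.
\end{defi}

The vectors in $A$, $\C$ and $\bar A$ are called \emph{timelike}, \emph{lightlike} and \emph{causal}, respectively. The same names apply to a piecewise smooth curve all of whose one-sided velocities are of that type. A one-form is \emph{timelike} if it is positive on $\bar A$.

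For $U\subset M$ open and $p,q\in U$, write $p\ll_Uq$ if there is a timelike curve in $U$ from $p$ to $q$. Write $p\leq_Uq$ if there is a causal one or $p=q$. The \emph{horismotic} relation $p\to_Uq$ means that $p\leq_Uq$ but not $p\ll_Uq$.

\begin{defi}\label{d_geo}
A continuous curve $\gamma:I\to M$ is a \emph{cone geodesic} if, for each $s_0\in I$, the point $\gamma(s_0)$ has arbitrarily small open neighborhoods $U$ with the following property. Whenever $I_\epsilon=I\cap[s_0-\epsilon,s_0+\epsilon]$ is mapped into $U$, one has\footnote{The case $s=s'$ is tacitly excluded in \cite[Def.~2.9]{JS}, since $p\to_Up$ for small $U$.}
\[
s<s'\iff\gamma(s)\to_U\gamma(s')\qquad\text{for all distinct }s,s'\in I_\epsilon .
\]
\end{defi}

These definitions are the content of part (1) of Th.~\ref{t_main}.

\subsection{Cone triples}

A \emph{Finsler metric} on a vector bundle is a continuous one-homogeneous function $F$ which, away from the zero section, is smooth and positive and has positive definite fiber Hessian $g^F=\frac12\hess F^2$. A \emph{cone triple} $(\Omega,T,F)$ consists of a one-form and a vector field with $\Omega(T)=1$, and a Finsler metric on $\ker\Omega$. Functions and tensors on $\ker\Omega$ will be extended to $TM$ through the projection $v\mapsto v-\Omega(v)T$, with no change of notation.

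\begin{thm}\label{t_triple}
Any cone structure $\C$ admits a timelike one-form $\Omega$ and a timelike vector field $T$ with $\Omega(T)=1$. For each such pair, there is a unique Finsler metric $F$ on $\ker\Omega$ such that
\begin{equation}\label{e_triple}
\C=\{v\neq0:\Omega(v)=F(v)\},\qquad A=\{v:\Omega(v)>F(v)\}.
\end{equation}
Conversely, \eqref{e_triple} defines a cone structure for every cone triple.
\end{thm}

\begin{proof}
Transversality says that $\C\to M$ is a submersion. So, near each point, there are two pointwise independent lightlike vector fields $X_1,X_2$, and $X_1+X_2$ is timelike by Lemma~\ref{l_cone}(b). Let $\omega_i$ be the fiber differential at $X_i$ of a local defining function of $\C$, normalized by $\omega_i(X_1+X_2)=1$. It is an inner conormal, so $\omega_1+\omega_2$ is timelike by Lemma~\ref{l_cone}(c). Being timelike is a convex condition, both for vectors and for forms. Thus, a partition of unity and a normalization give $T$ and $\Omega$.

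Given such a pair and $0\neq w\in\ker\Omega$, let $F(w)$ be the unique $s$ with $w+sT\in\C$, and put $F(0)=0$. Then \eqref{e_triple} holds by Lemma~\ref{l_cone}(a), and no other choice is possible. The function $F$ is one-homogeneous, and $F(w)>0$ because $\Omega$ is timelike. As $T_p$ is nowhere tangent to $\C_p$, the implicit function theorem gives local smooth solutions $s(w)$ of $w+sT\in\C$. By uniqueness they agree with $F$. So, $F$ is smooth away from the zero section, and it is continuous there by homogeneity.

Each $\C_p$ is the graph of $F$ over $\ker\Omega_p\setminus\{0\}$, and its second fundamental form with respect to $T_p$ is $\hess F$. On this fiber,
\[
g^F=F\hess F+dF\otimes dF,\qquad \hess_wF(w,\cdot)=0,\qquad dF_w(w)=F(w)>0 .
\]
Therefore, condition (iv) in Def.~\ref{d_cone} is equivalent to $g^F$ being positive definite.

For the converse, the graph of $F$ is a conic, salient hypersurface transverse to the fibers. It satisfies (iv) by the same equivalence, and (iii) because $F$ is convex on each fiber.
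\end{proof}

By \eqref{e_triple}, $A$ is open, and $\bar A$ is its closure in $TM\setminus\mathbf 0$, a smooth manifold with boundary $\C$. Moreover, the causal vectors with $\Omega=1$ over a compact subset of $M$ form a compact set.

\section{Finsler spacetimes}\label{s_finsler}

\subsection{Lorentz-Finsler metrics and their cones}

\begin{defi}\label{d_LF}
Let $A\subset TM\setminus\mathbf 0$ be open, with non-empty, connected and conic fibers $A_p$. Assume that its closure $\bar A$ in $TM\setminus\mathbf 0$ is a smooth embedded manifold with boundary $\C=\bar A\setminus A$. A \emph{Lorentz-Finsler metric} is a smooth two-homogeneous function $L:\bar A\to[0,\infty)$ with zero set $\C$ whose \emph{fundamental tensor} $g_v=\frac12\hess_vL$, computed along the fibers, has signature $(+,-,\dots,-)$ at every $v\in\bar A$.
\end{defi}

No convexity is assumed. Denoting the fiber differential by $\partial$, Euler's identity gives
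\begin{equation}\label{e_euler}
L(v)=g_v(v,v),\qquad \partial L_v=2g_v(v,\cdot)\neq0 .
\end{equation}

\begin{thm}\label{t_cone}
For any Lorentz-Finsler metric $L$, the set $\C$ is a cone structure with cone domain $A$. Moreover, at each $p\in M$:
\begin{enumerate}[(a)]
\item $\partial L_v(w)>0$ for all $v\in\bar A_p$ and $w\in A_p$;
\item the map $v\mapsto\partial L_v$ is injective on $\C_p$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{e_euler}, $\C$ is transverse to the fibers. So, $\C_p$ is a smooth hypersurface, it is the boundary of $A_p$ in $T_pM\setminus\{0\}$, and it is conic. Put $f=\sqrt L$ on $A_p$. The reverse Cauchy-Schwarz inequality for the scalar product $g_v$ gives
\begin{equation}\label{e_concave}
\hess_vf(w,w)=\frac{g_v(v,v)g_v(w,w)-g_v(v,w)^2}{f(v)^3}\leq0,
\end{equation}
with equality only if $w\in\R v$.

\emph{Convexity.} Fix $u\in A_p$. The set of those $w$ with $[u,w]\subset A_p$ is open and non-empty. On each such segment, $f\geq\min\{f(u),f(w)\}$ by \eqref{e_concave}. For $c>0$, the set $\{f\geq c\}$ is closed in $T_pM$, because $f$ tends to zero at $\C_p\cup\{0\}$. Hence, our set is also closed in the connected set $A_p$, and so it equals $A_p$.

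\emph{Salience.} If $\pm v\in\C_p$ and $u\in A_p$, the line $u+\R v$ lies in $A_p$ by \eqref{e_sum}. On it, $f$ is positive and concave, thus constant. The equality case of \eqref{e_concave} gives $v\in\R u$. So, the line contains $0$, which is absurd.

\emph{Strong convexity.} Let $v\in\C_p$, and let $\xi$ be a transverse vector pointing into $A_p$, so that $\partial L_v(\xi)>0$. Differentiating $L=0$ twice along curves in $\C_p$, the second fundamental form with respect to $\xi$ turns out to be $-2g_v/\partial L_v(\xi)$, restricted to $T_v\C_p$. This hyperplane is the $g_v$-orthogonal space of the $g_v$-null vector $v$. There, $g_v$ is negative semi-definite with radical $\R v$, as required.

Finally, for $v\in\C_p$, the form $\partial L_v$ is an inner conormal, which gives (a) in this case. It determines the ray of $v$ by Lemma~\ref{l_cone}(c), and then $v$ by homogeneity, which gives (b). For $v\in A_p$, concavity yields $0<f(w)\leq f(v)+df_v(w-v)=\partial L_v(w)/(2f(v))$.
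\end{proof}

We say that $L$ is \emph{compatible} with this cone structure.

\subsection{Anisotropic equivalence}

\begin{thm}\label{t_aniso}
Two Lorentz-Finsler metrics $L_1,L_2$ have the same cone structure $\C$ if and only if they have the same domain $\bar A$ and $L_2=\mu L_1$ for a smooth $\mu:\bar A\to(0,\infty)$. In this case, their full differentials satisfy
\begin{equation}\label{e_dL}
dL_2=\mu\,dL_1\qquad\text{at every point of }\C .
\end{equation}
\end{thm}

\begin{proof}
Sufficiency is clear. For necessity, the domains agree because $\C$ determines $A$. By \eqref{e_euler}, near a point of $\C$ there are coordinates $(r,z)$ on $TM$ with $r=L_1$ and $\bar A=\{r\geq0\}$. As $L_2(0,z)=0$,
\[
\frac{L_2}{L_1}(r,z)=\int_0^1\frac{\partial L_2}{\partial r}(sr,z)\,ds .
\]
The right-hand side is smooth up to $r=0$. It is positive there, since $L_2\geq0$ and $dL_2\neq0$. Differentiating $L_2=\mu L_1$ gives \eqref{e_dL}.
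\end{proof}

\section{An explicit metric associated with a cone structure}\label{s_formula}

Let $(\Omega,T,F)$ be a cone triple for $\C$, and put $G=\Omega^2-F^2$. Away from the line bundle $\R T$, this function is smooth, with Lorentzian fundamental tensor $\Omega\otimes\Omega-g^F$. In order to remove the singularity on $\R T$, choose:
\begin{itemize}
\item A smooth function $\varepsilon:M\to(0,1/3]$.
\item A Riemannian metric $h$ on $\ker\Omega$, regarded as a quadratic function, with $h\leq F^2/2$. It exists locally by compactness, and globally by a partition of unity.
\item A smooth convex function $\psi$ on $[0,\infty)$ with $\psi(s)=\frac12-s$ near $0$ and $\psi=0$ on $[1,\infty)$. For example, mollify $\max\{\frac12-s,0\}$ with a narrow even kernel. Necessarily, $0\leq\psi\leq\frac12$ and $-1\leq\psi'\leq0$.
\end{itemize}
Define, on $TM\setminus\mathbf 0$,
\begin{equation}\label{e_L}
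L=G-\varepsilon\,\Omega^2\,\psi(\rho),\qquad \rho=\frac{F^2-h}{\varepsilon\,\Omega^2},
\end{equation}
with $L=G$ where $\Omega=0$.

\begin{thm}\label{t_formula}
The two-homogeneous function $L$ in \eqref{e_L} satisfies:
\begin{enumerate}[(a)]
\item $L=G$ outside $N=\{v\neq0:F^2\leq2\varepsilon\Omega^2\}$, and both $L$ and $G$ are positive on $N$;
\item $L$ is smooth on $TM\setminus\mathbf 0$;
\item for every $v\neq0$, the tensor $g_v$ is negative definite on $\ker\Omega$ and has signature $(+,-,\dots,-)$.
\end{enumerate}
In particular, $L|_{\bar A}$ is a Lorentz-Finsler metric compatible with $\C$.
\end{thm}

\begin{proof}
(a) Since $F^2-h\geq F^2/2$, outside $N$ either $\Omega=0$ or $\rho>1$. On $N$, one has $G\geq L\geq(1-\frac52\varepsilon)\Omega^2>0$.

On the open complement of $N$, (b) and (c) are then properties of $G$. So, let $v\in N$; in particular, $\Omega(v)\neq0$.

(b) If $v\notin\R T$, all the terms in \eqref{e_L} are smooth near $v$. If $v\in\R T$, then $\rho$ is small near $v$, and $F^2$ cancels:
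\begin{equation}\label{e_quadratic}
L=(1-\varepsilon/2)\,\Omega^2-h .
\end{equation}

(c) Let $0\neq u\in\ker\Omega$. If $v\in\R T$, then $g_v(u,u)=-h(u)<0$ by \eqref{e_quadratic}. Otherwise, as $\varepsilon\Omega^2$ is constant along $v+\R u$,
\[
g_v(u,u)=-\bigl(1+\psi'(\rho)\bigr)g^F_v(u,u)+\psi'(\rho)\,h(u)-\tfrac12\varepsilon\Omega^2\psi''(\rho)\,\bigl(\partial\rho_v(u)\bigr)^2 .
\]
The first two terms are a convex combination of the negative numbers $-g^F_v(u,u)$ and $-h(u)$, and the third one is non-positive. So, $g_v$ is negative definite on a hyperplane. As $g_v(v,v)=L(v)>0$, the signature follows.

By (a), $L$ and $G$ have the same sign everywhere, so \eqref{e_triple} gives the last assertion.
\end{proof}

\begin{rem}
The indicatrices $\{L=1\}\cap A$ and $\{G=1\}\cap A$ agree outside $N$. Inside $N$, both lie in the region $1\leq\Omega\leq(1-\frac52\varepsilon)^{-1/2}$, $F^2\leq2\varepsilon\Omega^2$. Thus, for a small enough function $\varepsilon$, they agree outside any prescribed neighborhood of the section $T$. This is the smoothing in \cite[Th.~5.6]{JS}.
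\end{rem}

\section{Cone geodesics}\label{s_geo}

Fix a cone structure $\C$. Coordinates $x=(x^0,\dots,x^{n-1})$ on $M$ induce coordinates $(x,y)$ on $TM$. Partial derivatives are written as subscripts, and $|\cdot|$ is the Euclidean norm.

\subsection{The equation of lightlike pregeodesics}

The \emph{geodesics} of a compatible metric $L$ are the smooth causal curves which solve the Euler-Lagrange equation $\frac{d}{dr}L_y=L_x$. A \emph{lightlike pregeodesic} is the composition of a lightlike geodesic with an increasing homeomorphism between intervals. (Cone geodesics are only continuous, so these are the changes of parameter to be allowed.) Below, piecewise smooth functions may jump at the breaks, unless they are said to be continuous.

\begin{lemma}\label{l_mult}
A piecewise smooth lightlike curve $\alpha$ in a chart is a pregeodesic of $L$ if and only if there is a positive piecewise smooth function $\lambda$ such that
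\begin{equation}\label{e_mult}
P:=\lambda\,L_y(\alpha,\dot\alpha)\ \text{ is continuous},\qquad \dot P=\lambda\,L_x(\alpha,\dot\alpha)\ \text{ on each piece}.
\end{equation}
Moreover, being a lightlike pregeodesic is a local property, and it is independent of the compatible metric $L$.
\end{lemma}

\begin{proof}
Pass from the parameter $s$ to a parameter $r$ with $ds/dr=\lambda$. As $L_y$ and $L_x$ are homogeneous of degrees one and two, \eqref{e_mult} says that the new curve has continuous $L_y$ and solves the Euler-Lagrange equation on each piece. In this case, its velocity is continuous by Th.~\ref{t_cone}(b). Since $g$ is non-degenerate, the acceleration is a smooth function of position and velocity. So, the curve is a smooth geodesic. Conversely, a lightlike geodesic is an immersion. If $\alpha$ reparametrizes it, the change of parameter is then piecewise smooth with positive derivative, and $\lambda=ds/dr$ satisfies \eqref{e_mult}.

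If $\lambda$ and $k\lambda$ both satisfy \eqref{e_mult}, then $k$ is continuous and $\dot kP=0$. As $P\neq0$, $k$ is constant. Thus, the parameter $r$ is unique up to increasing affine maps, and local choices of it can be glued along an interval. Finally, by \eqref{e_dL}, if $\lambda$ satisfies \eqref{e_mult} for $L$, then $\lambda/\mu(\dot\alpha)$ satisfies it for $\mu L$.
\end{proof}

\subsection{Two local properties of causal curves}\label{s_local}

Fix $p\in M$, and choose coordinates centered at $p$ such that $dx^0$ and $e_0=\partial/\partial x^0$ are timelike at $p$. By the comments after Th.~\ref{t_triple}, they remain timelike on a neighborhood $O$ of $p$, which we regard as an open subset of $\R^n$. By Lemma~\ref{l_mult}, we are free to choose the metric on $O$. Let $L$ be given by \eqref{e_L} for the triple $(dx^0,e_0,F)$. By Th.~\ref{t_formula} and Th.~\ref{t_cone}(a):
\begin{itemize}
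\item[(L1)] $L$ is smooth for $y\neq0$, and a vector with $y^0>0$ is timelike (resp. lightlike) if and only if $L>0$ (resp. $L=0$);
\item[(L2)] at every $y\neq0$, the Hessian $L_{yy}$ is negative definite on $\{u:u^0=0\}$;
\item[(L3)] $L_{y^0}>0$ on causal vectors, and $L_{y^0}=2y^0$ on lightlike ones.
\end{itemize}

\begin{prop}\label{p_deform}
Let $U\subset O$ be open and let $\alpha:[a,b]\to U$ be a causal curve. Then $\alpha(a)\ll_U\alpha(b)$, or $\alpha$ is a lightlike pregeodesic.
\end{prop}

\begin{proof}
Evaluate the derivatives of $L$ along $(\alpha,\dot\alpha)$ and, using (L3), put
\[
\ell=L(\alpha,\dot\alpha)\geq0,\qquad \kappa(s)=\exp\int_a^s\frac{L_{x^0}}{L_{y^0}},\qquad\lambda=\frac{\kappa}{L_{y^0}}>0 .
\]
By a \emph{variation} we mean a continuous, piecewise smooth $Y:[a,b]\to\R^n$ which vanishes at $a$ and $b$. Write $DY=L_x\cdot Y+L_y\cdot\dot Y$. The weight $\lambda$ has been chosen so that
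\begin{equation}\label{e_factor}
\lambda\,D(\varphi e_0)=\frac{d}{ds}(\kappa\varphi)
\end{equation}
for scalar functions $\varphi$.

Assume first that, for some variation $Y$, the function $\lambda(\ell+DY)$ has mean value $c>0$ on $[a,b]$. Put
\[
\varphi(s)=\frac1{\kappa(s)}\int_a^s\bigl(c-\lambda(\ell+DY)\bigr),\qquad Z=Y+\varphi e_0 .
\]
Then $Z$ is a variation, and $\ell+DZ=c/\lambda$ by \eqref{e_factor}. Therefore, uniformly on $[a,b]$,
\[
L(\alpha+\eta Z,\dot\alpha+\eta\dot Z)=\ell+\eta\,DZ+o(\eta)=(1-\eta)\ell+\eta\,c/\lambda+o(\eta).
\]
For small $\eta>0$, the curve $\alpha+\eta Z$ lies in $U$ and is timelike by (L1).

Otherwise, $\int_a^b\lambda(\ell+DY)\leq0$ for all variations $Y$. The choice $Y=0$ gives $\ell\equiv0$, and then the choices $\pm Y$ give $\int_a^b\lambda\,DY=0$. Let
\[
Q(s)=\lambda L_y-\int_a^s\lambda L_x-Q_0,
\]
where the constant $Q_0$ is such that $Q$ has mean zero. Integrating by parts, $\int_a^bQ\cdot\dot Y=0$ for all variations. Taking $Y(s)=\int_a^sQ$ yields $Q=0$, which is \eqref{e_mult}.
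\end{proof}

\begin{prop}\label{p_rigid}
There is an open neighborhood $W\subset O$ of $p$ with the following property. If two causal curves in $W$ have the same endpoints and one of them is a lightlike pregeodesic, then they coincide once both are parametrized by $x^0$.
\end{prop}

\begin{proof}
Let $B\subset O$ be a closed ball centered at $p$. For large $R$, the compact convex set
\[
K=B\times\{y:y^0=1,\ |y|\leq R\}
\]
contains all the causal vectors over $B$ with $y^0=1$. By (L2), there is $c_0>0$ such that $\frac12L_{yy}(u,u)\leq-2c_0|u|^2$ on $K$ whenever $u^0=0$. Absorbing the mixed term, we find $c_1>0$ such that, on $K$,
\begin{equation}\label{e_hess}
\tfrac12L_{xx}(z,z)+L_{xy}(z,u)+\tfrac12L_{yy}(u,u)\leq c_1|z|^2-c_0|u|^2
\end{equation}
for all $z,u\in\R^n$ with $u^0=0$. We may also assume $|L_{x^0}|\leq c_1$ on $K$. Let $W\subset B$ be the open ball centered at $p$ of radius $\delta$, where
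\begin{equation}\label{e_delta}
4c_1\delta^2e^{c_1\delta}<c_0 .
\end{equation}

Let $\alpha,\beta:[a,b]\to W$ be the two curves, parametrized by $x^0$, so that $b-a\leq2\delta$. Suppose that $\alpha$ is the pregeodesic, and take $\lambda$ and $P$ as in \eqref{e_mult}. By (L3), the component $P_0$ equals $2\lambda$. Hence, $\lambda$ is continuous and $2\dot\lambda=\lambda L_{x^0}$, which gives
\begin{equation}\label{e_ratio}
\max\lambda\leq e^{c_1\delta}\min\lambda .
\end{equation}
The difference $z=\beta-\alpha$ vanishes at $a$ and $b$, and $\dot z^0=0$. Apply Taylor's formula on the segment of $K$ from $(\alpha,\dot\alpha)$ to $(\beta,\dot\beta)$. As $L(\alpha,\dot\alpha)=0$, \eqref{e_hess} gives
\[
0\leq\lambda\,L(\beta,\dot\beta)\leq\frac{d}{ds}(P\cdot z)+\lambda\bigl(c_1|z|^2-c_0|\dot z|^2\bigr).
\]
The total derivative integrates to zero. Using \eqref{e_ratio}, and then the bound $|z(s)|^2\leq(b-a)\int_a^b|\dot z|^2$, we obtain
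\[
c_0\int_a^b|\dot z|^2\leq c_1e^{c_1\delta}\int_a^b|z|^2\leq4c_1\delta^2e^{c_1\delta}\int_a^b|\dot z|^2 .
\]
By \eqref{e_delta}, $z=0$.
\end{proof}

\subsection{Cone geodesics and lightlike pregeodesics}

\begin{thm}\label{t_geo}
For a continuous curve $\gamma:I\to M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\gamma$ is a cone geodesic of $\C$;
\item $\gamma$ is a lightlike pregeodesic of some (equivalently, every) metric compatible with $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Compatible metrics exist by Th.~\ref{t_formula}. By Lemma~\ref{l_mult}, (ii) is local and independent of the metric. So, fix $s_0\in I$ and take the neighborhood $W$ of $p=\gamma(s_0)$ given by Prop.~\ref{p_rigid}.

(ii) $\Rightarrow$ (i). Let $U\subset W$ be any open neighborhood of $p$. Suppose that $\gamma(I_\epsilon)\subset U$, and let $s<s'$ in $I_\epsilon$. Up to its parameter, $\gamma|_{[s,s']}$ is a lightlike curve in $U$, and by Prop.~\ref{p_rigid} no timelike curve in $U$ has the same endpoints. Thus, $\gamma(s)\to_U\gamma(s')$. The reverse relation fails, because $x^0$ increases strictly along causal curves.

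(i) $\Rightarrow$ (ii). Take $U\subset W$ as in Def.~\ref{d_geo}, and $\epsilon>0$ so small that $I_\epsilon=[a,b]$ is compact and is mapped into $U$. For $s<s'$ in $[a,b]$, the relation $\gamma(s)\to_U\gamma(s')$ holds and its reverse does not. So, these points are distinct and are joined by a causal curve in $U$. In particular, $x^0\circ\gamma$ is strictly increasing on $[a,b]$.

Let $\alpha$ be a causal curve in $U$ from $\gamma(a)$ to $\gamma(b)$, parametrized by $x^0$. By Prop.~\ref{p_deform}, it is a lightlike pregeodesic. For $a<s<b$, concatenation gives a causal curve in $U$ from $\gamma(a)$ to $\gamma(b)$ through $\gamma(s)$, which must be $\alpha$ by Prop.~\ref{p_rigid}. Hence, $\gamma=\alpha\circ(x^0\circ\gamma)$ on $[a,b]$, and this is a lightlike pregeodesic.
\end{proof}

A compatible metric has the same timelike and lightlike vectors as $\C$, and therefore the same causal relations. This completes the proof of Theorems~\ref{t_main} and \ref{t_second}.

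\appendix

\section{Comparison with previous proofs}\label{a_compare}

\subsection{Cones and anisotropic equivalence}
Cone triples and the function $G$ are taken from \cite{JS}. The convexity of the cones of a Lorentz-Finsler metric goes back to Beem \cite{Beem}; see also \cite{Perlick,MinCones}. In \cite[Lemma~2.5, Prop.~2.6 and 3.4]{JS}, cones are studied through their compact hyperplane sections, using the Jordan-Brouwer theorem and the passage from infinitesimal to global convexity for hypersurfaces. Here, that analysis is replaced by Lemma~\ref{l_cone} and a standard connectedness argument based on the concavity of $\sqrt L$. The proof of Th.~\ref{t_aniso} is Hadamard's division lemma, essentially as in \cite[Lemma~3.10]{JS}.

\subsection{Existence of a compatible metric}
In \cite[\S5]{JS}, the indicatrix of $G$ is smoothed in one fiber by means of approximation results for convex functions \cite{Ghomi,Azagra}. The estimates are then extended to nearby fibers, and the local graphs are glued. A different proof of existence is due to Minguzzi \cite[Prop.~13]{MinAffine}. Other modifications of a Lagrangian which preserve its cones can be found in \cite{MinEquiv} and \cite[\S5.3]{MinNull}.

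The principle behind \eqref{e_L} is not new: $L$ is a regularized minimum of $G$ and the quadratic form \eqref{e_quadratic}. The use of a smooth maximum for the step in one fiber was suggested by Azagra \cite[Rem.~5.5]{JS}. We apply that device to the two-homogeneous function rather than to its indicatrix. This gives a global formula at once, together with the concavity (L2) needed in Prop.~\ref{p_rigid}.

\subsection{Geodesics}
The proof in \cite[\S6.1--6.2]{JS} extends the Chern connection beyond the causal cone and obtains normal neighborhoods from the $C^1$ character of its exponential map. It then uses the Gauss lemma, and it imports the deformation of causal curves from \cite[Prop.~6.5]{AJ}. The treatment in \cite{MinConvex}, applied to cone structures in \cite[\S3.7]{MinClosed}, is based on convex normal neighborhoods. These methods also give the maximizing property of timelike geodesics, which is not part of Th.~\ref{t_main} and is not proved here. For Th.~\ref{t_main}, Section~\ref{s_geo} replaces all of this theory; even the existence and uniqueness theorem for the geodesic equation is unnecessary.

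The ingredients of that section are classical. Prop.~\ref{p_deform} is a local version of \cite[Prop.~10.46]{ON} and \cite[Prop.~6.5]{AJ}. Its proof is the Lagrange multiplier rule in du Bois-Reymond's form, with an integrating factor like the one in Perlick's proof of Fermat's principle \cite{Perlick}. Working with $\ell+DY$ handles timelike pieces, corners and non-geodesic lightlike pieces simultaneously. Prop.~\ref{p_rigid} adapts to the constraint $L\geq0$ the familiar argument that short extremals of a regular Lagrangian are optimal. A related pointwise estimate for null covectors appears in \cite[Lemma~3.1]{MinNull}. The independence of lightlike pregeodesics from the compatible metric is also proved directly in \cite[\S4]{MinAffine} and \cite{JSoares}.

\section{Finite differentiability}\label{a_Ck}

Let $M$ be $C^\infty$, and let cone structures and metrics be of class $C^k$, with $2\leq k<\infty$. The proofs above remain valid with the following adjustments.

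\begin{enumerate}
\item In Th.~\ref{t_triple}, the forms $\omega_i$, and so the first triple obtained, are only $C^{k-1}$. This suffices for \eqref{e_triple}, which shows that being timelike is an open condition for vectors and forms. Gluing local choices with constant coefficients, one then gets $\Omega$ and $T$ of class $C^\infty$. For such a pair, $F$ and the metric \eqref{e_L} are $C^k$.

\item In Th.~\ref{t_aniso}, the factor $\mu$ is $C^k$ on $A$ and $C^{k-1}$ on $\bar A$, which suffices for \eqref{e_dL}. This loss cannot be avoided: take the Minkowski metric as $L_1$, and $\mu=1+\eta\,(L_1/(y^0)^2)^{k-1/2}$ with $\eta>0$ small.

\item In Section~\ref{s_geo}, take curves and variations piecewise $C^1$, and $\lambda$ piecewise continuous. Prop.~\ref{p_deform} uses one derivative of $L$, and Prop.~\ref{p_rigid} uses two. In Lemma~\ref{l_mult}, the reparametrized curve and its momentum $L_y$ are $C^1$. As $(x,y)\mapsto(x,L_y)$ is a local $C^{k-1}$ diffeomorphism, the Euler-Lagrange equation shows inductively that the curve is $C^k$.

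\item Since $A$ is open, a piecewise $C^1$ timelike curve in an open set $U$ can be approximated by a piecewise $C^\infty$ timelike curve in $U$ with the same endpoints. So, Th.~\ref{t_geo} also holds when the causal relations are defined by piecewise $C^k$ curves.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AJ} A. B. Aazami and M. A. Javaloyes, \emph{Penrose's singularity theorem in a Finsler spacetime}, Classical Quantum Gravity 33 (2016), 025003.

\bibitem{Azagra} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. 107 (2013), 799--824.

\bibitem{Beem} J. K. Beem, \emph{Indefinite Finsler spaces and timelike spaces}, Canad. J. Math. 22 (1970), 1035--1039.

\bibitem{Ghomi} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. 130 (2002), 2255--2259.

\bibitem{JS} M. A. Javaloyes and M. S\'anchez, \emph{On the definition and examples of cones and Finsler spacetimes}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 114 (2020), Paper No.~30; arXiv:1805.06978.

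\bibitem{JSoares} M. A. Javaloyes and B. L. Soares, \emph{Anisotropic conformal invariance of lightlike geodesics in pseudo-Finsler manifolds}, Classical Quantum Gravity 38 (2021), 025002.

\bibitem{MinConvex} E. Minguzzi, \emph{Convex neighborhoods for Lipschitz connections and sprays}, Monatsh. Math. 177 (2015), 569--625.

\bibitem{MinCones} E. Minguzzi, \emph{Light cones in Finsler spacetime}, Comm. Math. Phys. 334 (2015), 1529--1551.

\bibitem{MinEquiv} E. Minguzzi, \emph{An equivalence of Finslerian relativistic theories}, Rep. Math. Phys. 77 (2016), 45--55.

\bibitem{MinAffine} E. Minguzzi, \emph{Affine sphere relativity}, Comm. Math. Phys. 350 (2017), 749--801.

\bibitem{MinClosed} E. Minguzzi, \emph{Causality theory for closed cone structures with applications}, Rev. Math. Phys. 31 (2019), 1930001.

\bibitem{MinNull} E. Minguzzi, \emph{Null maximum principle and null splitting theorem in Finsler spacetimes}, arXiv:2612.42655.

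\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, New York, 1983.

\bibitem{Perlick} V. Perlick, \emph{Fermat principle in Finsler spacetimes}, Gen. Relativity Gravitation 38 (2006), 365--380.

\end{thebibliography}

\end{document}
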